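\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Ind}{\operatorname{Ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minimal surfaces in $\mathbb{R}^4$ of Morse index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete oriented minimal immersions in $\R^4$ with finite total curvature. We prove that those of Morse index one with more than one end form a one-parameter family of annuli containing the catenoid. This follows from two inequalities that hold for every genus and every type of end: (1) a lower bound for the index in terms of the two Gauss maps, (2) a Castelnuovo--Severi inequality, which bounds the genus by the density at infinity and the degree of either Gauss map. The second inequality also gives a gap in the genus of embedded surfaces with positively intersecting planar ends. One case of the index one problem is left open, that of positive genus and a single end of multiplicity three.
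\end{abstract}

\maketitle

\section{\textbf{Introduction}}
For $0\leq\theta<\pi$, let $\mathcal{C}_\theta\subset\R^4$ be the surface parametrized by
\begin{align}\label{Ctheta}
z\longmapsto\Re\left(z+\frac1z,\ -iz+\frac{i\cos\theta}{z},\ \frac{i\sin\theta}{z},\ 2\cos\frac{\theta}{2}\,\log z\right),\qquad z\in\C\setminus\{0\}.
\end{align}
It is an embedded minimal annulus foliated by ellipses, and $\mathcal{C}_0$ is the catenoid. These surfaces appear in the classification by Hoffman and Osserman \cite{HO} of minimal annuli of total curvature $-4\pi$. The other such annuli in $\R^4$ are the complex hyperbolas, among them the Lagrangian catenoid $\{zw=1\}$.

The hyperbolas are stable, as are all holomorphic curves. Conversely, Micallef \cite{Mi} proved that a complete oriented parabolic stable minimal surface in $\R^4$ is holomorphic for some orthogonal complex structure. See \cite{LW, ST} for recent work on stability in high codimension.

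We are concerned with the next case, Morse index one, which is the index expected from a mountain pass. In $\R^3$ it is well understood. Cheng and Tysk \cite{CT} characterized the catenoid by index one among surfaces with embedded ends, and L\'opez and Ros \cite{LR} showed that Enneper's surface is the only other oriented example. Lower bounds for the index in terms of the genus and the ends were found by Ros \cite{Ros} and by Chodosh and Maximo \cite{CM}. These arguments use that the Jacobi operator is scalar. In $\R^4$ there are upper bounds for the index \cite{CT, EM}, but to our knowledge no counterpart of the characterization of the catenoid was known.

A second difficulty is that Schoen's theorem on surfaces with two embedded ends \cite{Sch} rests on the reflection method, which is not available in $\R^4$. Lee \cite{Lee} asked whether a minimal surface with two embedded planar ends can have positive genus. He excluded genus one (see also \cite{LS}), and he excluded hyperelliptic surfaces of genus $\neq4$ with ends like the Lagrangian catenoid. For three planar ends in a special position, Lee and Yeon proved holomorphicity in genus one \cite{LY1} and nonexistence of highly symmetric examples in higher genus \cite{LY2}.

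Our main result (Theorem \ref{Main}) is the following: \emph{a complete oriented minimal surface in $\R^4$ with finite total curvature and at least two ends has index one if and only if it is similar to some $\mathcal{C}_\theta$.} Nothing is assumed about the genus, the shape of the ends, or embeddedness. We also show that a one-ended surface of index one has an end of multiplicity three, and we determine the examples of genus zero. We have not been able to decide whether one-ended examples of positive genus exist.

The classification comes from two general inequalities. Let $g$ be the genus, $r$ the number of ends, $\Theta$ the density at infinity, and $d_1,d_2$ the degrees of the two Gauss maps. Every non-holomorphic surface satisfies
\begin{align}\label{I1}
\Ind\ \geq\ \max\{d_1,d_2\}-g\ =\ \tfrac12\left(\Theta+r-2+|d_1-d_2|\right)
\end{align}
(Theorem \ref{Index}), and every surface satisfies
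\begin{align}\label{I2}
g+1\ \leq\ (\Theta-1)(d_i-1)\qquad\text{whenever } d_i\geq2
\end{align}
(Theorem \ref{Genus}). The latter has the form of the Castelnuovo--Severi inequality for a curve with two maps to $\mathbb{P}^1$, with the immersion in place of one of the maps. Besides its role in the classification, it answers Lee's question in the negative (Corollary \ref{Two}) and gives a gap in the genus for three or more planar ends (Corollary \ref{Gap}).

To prove (\ref{I1}) we attach four normal fields to each pair of holomorphic spinors, so that their second variations add up to zero. The averaging goes back to \cite{Mi}, the dimension count follows \cite{Ros}, and the formalism is close to \cite{BFLPP}. To prove (\ref{I2}) we subtract points of the surface at which one Gauss map takes the same value. These differences form a new minimal surface, to which we apply the monotonicity formula. Sums of minimal surfaces at points with the same normal were introduced in $\R^3$ by Rosenberg and Toubiana \cite{RT}, and differences within the fibers of the Gauss map also occur in Bi's proof of the uniqueness of Scherk's surface \cite{Bi}.

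Section \ref{PRE} recalls the ends, the Gauss maps and the index. In Section \ref{LEM} we write the second variation in terms of the Weierstrass data. The two inequalities and the resulting nonexistence statements are proved in Section \ref{NON}. In Section \ref{EXA} we compute the index of the examples and complete the classification.

All surfaces are connected and oriented. We call an immersion \emph{holomorphic} if it is holomorphic for some orthogonal complex structure on $\R^4$.

\section{\textbf{Ends and the Morse index}}\label{PRE}
\subsection{Ends and Gauss maps}
By \cite{CO}, a complete minimal surface of finite total curvature in $\R^4$ is given by a conformal immersion
\begin{align*}
X:\Sigma_g\setminus\{p_1,\dots,p_r\}\to\R^4,
\end{align*}
where $\Sigma_g$ is a closed Riemann surface of genus $g$. The Weierstrass data $\phi=2\partial X$ is a $\C^4$-valued meromorphic 1-form with $\phi\cdot\phi\equiv0$. It has no zeros, and it has a pole of order $m_j+1\geq2$ at $p_j$. We call $m_j$ the \emph{multiplicity} of the end $p_j$, and put
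\begin{align*}
\mathfrak{m}=\sum_j m_jp_j,\qquad \Theta=\deg\mathfrak{m}.
\end{align*}
The integer $\Theta$ is the density at infinity. An \emph{embedded planar end} is one with $m_j=1$ and zero residue, as in \cite[Proposition 2.1]{Lee}. From now on $X$ denotes such an immersion, with arbitrary ends unless we say otherwise.

We identify $\R^4\simeq\C^2$ with the space of matrices
\begin{align}\label{H}
\mathbb{H}=\left\{\begin{pmatrix}z&w\\-\bar w&\bar z\end{pmatrix}:z,w\in\C\right\}.
\end{align}
Then $\C^4=\mathbb{H}\otimes\C$ is the space of all complex $2\times2$ matrices, and $v\cdot v=\det v$. For $v\in\C^4$, the symbol $\bar v$ means the conjugate with respect to $\mathbb{H}$. For column vectors $s,s'\in\C^2$ we write $\hat s=(-\bar s_2,\bar s_1)^T$ and $[s,s']=s_1s_2'-s_2s_1'$. One checks that
\begin{align}\label{alg}
(st^T)\cdot(s't'^T)=\tfrac12[s,s'][t,t'],\qquad \overline{st^T}=\hat s\,\hat t^T.
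\end{align}
The map $s\mapsto\hat s$ is conjugate linear, has square $-1$, and commutes with the action of $\mathbb{H}$ on $\C^2$. Also $\langle\hat s,\hat s'\rangle=\overline{\langle s,s'\rangle}$ for the Hermitian product.

Null vectors are matrices of rank one. So near any point of $\Sigma_g$, the form $\phi$ is a scalar multiple of $st^T$, with $s,t$ holomorphic and nowhere zero. The holomorphic maps
\begin{align*}
g_1=[s],\quad g_2=[t]:\ \Sigma_g\to\mathbb{P}^1
\end{align*}
are the two \emph{Gauss maps}. They correspond to the two rulings of the quadric, and they are interchanged by transposition, which is an isometry of $\R^4$. Put $d_i=\deg g_i$. Counting the zeros of a generic component of $\phi$ gives
\begin{align}\label{deg}
d_1+d_2=2g-2+\Theta+r.
\end{align}

The immersion is holomorphic if and only if $d_1d_2=0$. Indeed, if $g_1$ is constant, we may rotate so that $s=(1,0)^T$. Then the second row of $\partial X$ vanishes, so the entries $z,w$ in (\ref{H}) are holomorphic functions. Conversely, the Weierstrass data of a holomorphic curve lies in a fixed isotropic 2-plane, that is, in a line of one of the rulings.

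\begin{Ex}\label{Ex1}
The Lagrangian catenoid has $g=0$, $r=\Theta=2$ and $\{d_1,d_2\}=\{0,2\}$. The Chen--Gackstatter torus in $\R^3\subset\R^4$ has $g=1$, $r=1$, $\Theta=3$ and $d_1=d_2=2$.
\end{Ex}

\subsection{The monotonicity formula revisited}
We need the inequality of Li and Yau \cite{LiYau} for branched surfaces, together with its equality case.

\begin{lem}\label{Mono}
Let $C$ be a closed connected Riemann surface. Let $F$ be a nonconstant harmonic map to $\R^4$, defined on the complement of a finite subset of $C$. Suppose that $\partial F$ is meromorphic on $C$ and $\partial F\cdot\partial F\equiv0$. Then $\partial F$ has no simple poles. If its poles $c$ have orders $n_c+1$, then
\begin{align*}
\#F^{-1}(0)\leq\sum_c n_c,
\end{align*}
and the inequality is strict unless the image of $F$ lies in a plane.
\end{lem}
\begin{proof}
The residues of $\partial F$ are real because $F$ is single valued. At a simple pole the residue would also be null, hence zero. We extend $F$ to all points where $\partial F$ is regular.

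At a zero or a pole, the leading term of $F$ in a local coordinate is $\Re(vz^k)$ with $v\neq0$ null. Here $k\geq1$ at a zero and $k=-n_c$ at a pole. Since $|\Re(vz^k)|$ is a constant multiple of $|z|^k$, the flux of $\log|F|$ through a small circle about the point tends to $2\pi k$. In the induced metric we have $\Delta\log|F|=2|F^\perp|^2/|F|^4$. Stokes' theorem gives
\begin{align*}
\frac1\pi\int_C\frac{|F^\perp|^2}{|F|^4}\,dA=\sum_cn_c-\sum_{F^{-1}(0)}k,
\end{align*}
and the inequality follows. If equality holds, then $F^\perp\equiv0$. Differentiating, we find that the second fundamental form satisfies $A(F,\cdot)=0$. As $A$ is traceless, $A\equiv0$.
\end{proof}

\subsection{The Morse index}
The second variation of area along a normal field $V$ is
\begin{align}\label{Q}
Q(V)=\int\left(|(dV)^\perp|^2-|(dV)^\top|^2\right)dA.
\end{align}
The index $\Ind X$ is the largest dimension of a space of compactly supported normal fields on which $Q$ is negative definite.

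The integral (\ref{Q}) depends only on the conformal structure and the Gauss maps. Hence the normal bundle $N$ and the form $Q$ extend smoothly to $\Sigma_g$. By the logarithmic cutoff, sections vanishing near $p_1,\dots,p_r$ are dense in $W^{1,2}(\Sigma_g,N)$. Thus $\Ind X$ equals the index of $Q$ on the closed surface $\Sigma_g$, where we shall work. A \emph{Jacobi field} is a section of $N$ over $\Sigma_g$ in the null space of $Q$.

\section{\textbf{Lemmas on the Weierstrass data}}\label{LEM}
Let $z=x+iy$ be a local coordinate, and put $\bs=s/|s|$ and $\bt=t/|t|$. Since $s$ and $t$ are holomorphic, there are real 1-forms $\theta_1,\theta_2$ and $(1,0)$-forms $\alpha=a\,dz$, $\beta=b\,dz$ such that
\begin{align}\label{frame}
\begin{aligned}
d\bs&=i\theta_1\bs+\alpha\hat\bs,&\qquad d\hat\bs&=-i\theta_1\hat\bs-\bar\alpha\bs,\\
d\bt&=i\theta_2\bt+\beta\hat\bt,& d\hat\bt&=-i\theta_2\hat\bt-\bar\beta\bt.
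\end{aligned}
\end{align}
The zeros of $a$ and $b$ are the critical points of $g_1$ and $g_2$, respectively. Differentiating (\ref{frame}) gives
\begin{align}\label{str}
i\,d\theta_1=-\alpha\wedge\bar\alpha,\qquad i\,d\theta_2=-\beta\wedge\bar\beta,\qquad d\alpha=2i\theta_1\wedge\alpha.
\end{align}

Set $e=\bs\bt^T$ and $n=\bs\hat\bt^T$. By (\ref{alg}), the vectors $e,\bar e$ span the complexified tangent plane and $n,\bar n$ span the complexified normal plane. They are null, and $e\cdot\bar e=n\cdot\bar n=\frac12$. We write a real normal field as $V=fn+\bar f\bar n$, and put $Df=df+i(\theta_1-\theta_2)f$.

\begin{lem}\label{SV}
We have
\begin{align}\label{Qf}
Q(V)=4\int_{\Sigma_g}\left(|D_{\bar z}f|^2-|a|^2|f|^2+\Re(a\bar bf^2)\right)dx\,dy.
\end{align}
Consequently $V$ is a Jacobi field if and only if
\begin{align}\label{Jac}
D_zD_{\bar z}f+|a|^2f-\bar ab\bar f=0.
\end{align}
\end{lem}
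\begin{proof}
By (\ref{frame}), $dn=i(\theta_1-\theta_2)n+\alpha\bar e-\bar\beta e$. Therefore $dV$ is the sum of $(Df)n+(f\alpha-\bar f\beta)\bar e$ and its conjugate, and
\begin{align*}
Q(V)=2\int_{\Sigma_g}\left(|D_zf|^2+|D_{\bar z}f|^2-|af-b\bar f|^2\right)dx\,dy.
\end{align*}
By (\ref{str}), $[D_z,D_{\bar z}]=|b|^2-|a|^2$. Integration by parts gives
\begin{align*}
\int_{\Sigma_g}|D_zf|^2\,dx\,dy=\int_{\Sigma_g}\left(|D_{\bar z}f|^2+(|b|^2-|a|^2)|f|^2\right)dx\,dy.
\end{align*}
This proves (\ref{Qf}), whose Euler--Lagrange equation is (\ref{Jac}).
\end{proof}

Taking $a\equiv0$ in (\ref{Qf}), we recover the stability of holomorphic curves.

Now let $L$ be the quotient of the trivial bundle $\Sigma_g\times\C^2$ by the line spanned by $t$. It is a holomorphic line bundle of degree $d_2$, with local unit frame $\hat\bt$. In this frame, a section of $\C^2\otimes L$ is a $\C^2$-valued function $\psi$. Put $D\psi=d\psi-i\theta_2\psi$. By (\ref{frame}), $\psi$ is holomorphic if and only if $D_{\bar z}\psi=0$.

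The formula
\begin{align*}
\Phi_\psi=\psi\hat\bt^T+\overline{\psi\hat\bt^T}=\psi\hat\bt^T-\hat\psi\bt^T
\end{align*}
does not depend on the frame. It defines a real linear isomorphism from sections of $\C^2\otimes L$ to maps $\Sigma_g\to\R^4$. From (\ref{frame}) we obtain
\begin{align}\label{dPhi}
d\Phi_\psi=(D\psi-\beta\hat\psi)\hat\bt^T+\overline{(D\psi-\beta\hat\psi)\hat\bt^T}.
\end{align}
Let $V_\psi$ be the normal part of $\Phi_\psi$. If $\psi=f\bs+h\hat\bs$, then $V_\psi=fn+\bar f\bar n$, and
\begin{align}\label{Dpsi}
D\psi=(Df-h\bar\alpha)\bs+\left(dh-i(\theta_1+\theta_2)h+f\alpha\right)\hat\bs.
\end{align}

Fix an orthonormal basis $q_1,\dots,q_4$ of $\mathbb{H}$. Each $q_k$ acts on the factor $\C^2$ of $\C^2\otimes L$ and preserves holomorphic sections.

\begin{lem}\label{Zero}
If $\psi$ is holomorphic, then $\sum_{k=1}^4Q(V_{q_k\psi})=0$.
\end{lem}
\begin{proof}
Write $q_k\psi=f_k\bs+h_k\hat\bs$. By (\ref{Dpsi}) we have $D_{\bar z}f_k=\bar ah_k$, so Lemma \ref{SV} gives
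\begin{align*}
Q(V_{q_k\psi})=4\int_{\Sigma_g}\left(|a|^2(|h_k|^2-|f_k|^2)+\Re(a\bar bf_k^2)\right)dx\,dy.
\end{align*}
Since $|q\psi|=|q||\psi|$ for all $q\in\mathbb{H}$, the vectors $q_1\psi,\dots,q_4\psi$ are orthogonal in the real space $\C^2$ and have length $|\psi|$. For a unit vector $u\in\C^2$, the real quadratic form $v\mapsto|\langle v,u\rangle|^2$ has trace $2$, while $v\mapsto\langle v,u\rangle^2$ has trace $0$. Hence
\begin{align*}
\sum_k|f_k|^2=\sum_k|h_k|^2=2|\psi|^2,\qquad\sum_kf_k^2=0,
\end{align*}
and the four integrands add up to zero at every point.
\end{proof}

\begin{lem}\label{Rigid}
Suppose that $g_1$ is not constant. If $\psi$ is holomorphic and all four fields $V_{q_k\psi}$ are Jacobi fields, then $\Phi_\psi$ is constant.
\end{lem}
\begin{proof}
Write $\psi=f\bs+h\hat\bs$. The last equation of (\ref{str}) gives $\partial_z\bar a=-2i\theta_1(\partial_z)\bar a$. Together with (\ref{Dpsi}) this yields
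\begin{align*}
D_zD_{\bar z}f=D_z(\bar ah)=\bar a\left(\partial_zh-i(\theta_1+\theta_2)(\partial_z)h\right)=\bar a\langle D_z\psi,\hat\bs\rangle-|a|^2f.
\end{align*}
Since $\bar f=\langle\hat\psi,\hat\bs\rangle$, the left side of (\ref{Jac}) equals $\bar a\langle D_z\psi-b\hat\psi,\hat\bs\rangle$. Applying this to each $q_k\psi$, we get
\begin{align*}
\bar a\,\langle q_k(D_z\psi-b\hat\psi),\hat\bs\rangle=0,\qquad k=1,\dots,4.
\end{align*}
If $v\neq0$, the vectors $q_kv$ span $\C^2$. As $a$ has isolated zeros, it follows that $D_z\psi=b\hat\psi$. Also $D_{\bar z}\psi=0$. So $D\psi=\beta\hat\psi$, and $d\Phi_\psi=0$ by (\ref{dPhi}).
\end{proof}

\section{\textbf{Nonexistence}}\label{NON}
We start with the index.

\begin{thm}\label{Index}
Let $X$ be a complete oriented minimal immersion of finite total curvature in $\R^4$. If $X$ is not holomorphic, then
\begin{align*}
\Ind X\geq\max\{d_1,d_2\}-g=\tfrac12\left(\Theta+r-2+|d_1-d_2|\right).
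\end{align*}
\end{thm}
\begin{proof}
Choose a smooth conformal metric on $\Sigma_g$. Let $\mathcal{N}$ be the span of the eigensections of the Jacobi operator with negative eigenvalue, so that $\dim\mathcal{N}=\Ind X$. On the $L^2$-orthogonal complement of $\mathcal{N}$, the form $Q$ is nonnegative and vanishes only on Jacobi fields.

The holomorphic sections of $\C^2\otimes L$ form a real vector space of dimension $4h^0(L)$. Let $\mathcal{W}$ consist of those $\psi$ for which all four fields $V_{q_k\psi}$ are orthogonal to $\mathcal{N}$. These are $4\Ind X$ real linear conditions, so
\begin{align*}
\dim\mathcal{W}\geq4h^0(L)-4\Ind X.
\end{align*}
For $\psi\in\mathcal{W}$, the numbers $Q(V_{q_k\psi})$ are nonnegative, and by Lemma \ref{Zero} their sum is zero. So the four fields are Jacobi fields, and $\Phi_\psi$ is constant by Lemma \ref{Rigid}. Since $\psi\mapsto\Phi_\psi$ is injective, $\dim\mathcal{W}\leq4$.

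By the Riemann--Roch theorem we conclude that
\begin{align*}
\Ind X\geq h^0(L)-1\geq d_2-g.
\end{align*}
Transposition gives the same bound with $d_1$. The equality in the statement is (\ref{deg}).
\end{proof}

Thus a small index forces $d_1$ and $d_2$ to be close to $g$, but it does not restrict $g$ itself. The next theorem does.

\begin{thm}\label{Genus}
Let $X$ be a complete oriented minimal immersion of finite total curvature in $\R^4$. If one of its Gauss maps has degree $d\geq2$, then
\begin{align*}
g+1\leq(\Theta-1)(d-1).
\end{align*}
\end{thm}
\begin{proof}
We may assume that this Gauss map is $g_1$. Let $Y$ be the normalization of the closure of
\begin{align*}
\{(x_1,x_2)\in\Sigma_g\times\Sigma_g:\ x_1\neq x_2,\ g_1(x_1)=g_1(x_2)\}.
\end{align*}
It is a closed Riemann surface, possibly disconnected. The projections $\pi_1,\pi_2:Y\to\Sigma_g$ are nonconstant on every component, and each has total degree $d-1$. So the effective divisor $\mu=\pi_1^*\mathfrak{m}+\pi_2^*\mathfrak{m}$ has degree $2\Theta(d-1)$, and it has positive degree on every component.

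Call $c\in Y$ \emph{diagonal} if $\pi_1(c)=\pi_2(c)$. Near a point where $g_1$ has local degree $\nu$, choose coordinates with $g_1=z^\nu$. There the curve consists of the $\nu-1$ branches
\begin{align}\label{branch}
z\mapsto(z,\zeta z),\qquad\zeta^\nu=1,\ \zeta\neq1.
\end{align}
By the Riemann--Hurwitz formula, $Y$ has exactly $2d+2g-2$ diagonal points. It therefore suffices to prove that every component $C$ of $Y$ satisfies
\begin{align}\label{claim}
\#\{\text{diagonal points of }C\}<\deg\mu|_C.
\end{align}
Indeed, adding these inequalities gives $2d+2g-2<2\Theta(d-1)$, that is, $g<(\Theta-1)(d-1)$.

Let $\delta''$ be the number of diagonal points of $C$ that lie over an end, and $\delta'$ the number of the others. Consider the harmonic map
\begin{align*}
F=X\circ\pi_1-X\circ\pi_2,
\end{align*}
defined on $C$ away from the support of $\mu$. The forms $\pi_1^*\phi$ and $\pi_2^*\phi$ have the same first factor $s$, because $g_1\circ\pi_1=g_1\circ\pi_2$. Hence, locally,
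\begin{align}\label{dF}
2\partial F=\pi_1^*\phi-\pi_2^*\phi=(s\circ\pi_1)\,\tau^T
\end{align}
for a $\C^2$-valued meromorphic 1-form $\tau$. In particular $\partial F\cdot\partial F\equiv0$. We distinguish two cases.

\underline{Case (i)}: $F$ is constant. At a diagonal point that does not lie over an end, (\ref{branch}) gives $F=X(z)-X(\zeta z)$. This has nonzero differential at $z=0$, since $X$ is an immersion. So $\delta'=0$. A diagonal point over an end has coefficient at least $2$ in $\mu$, and $\deg\mu|_C>0$. Thus $\delta''<\deg\mu|_C$.

\underline{Case (ii)}: $F$ is not constant. By (\ref{dF}), the first Gauss map of $F$ is $g_1\circ\pi_1$, which is not constant. So the image of $F$ does not lie in a plane. The map $F$ vanishes at the $\delta'$ diagonal points that do not lie over an end, and Lemma \ref{Mono} gives
\begin{align*}
\delta'<\sum_cn_c.
\end{align*}
If $c$ has coefficient $k>0$ in $\pi_i^*\mathfrak{m}$, then $\pi_i^*\phi$ has a pole of order $k+1$ at $c$. So $n_c$ is at most the larger of the coefficients of $c$ in $\pi_1^*\mathfrak{m}$ and $\pi_2^*\mathfrak{m}$, and this is at most its coefficient in $\mu$. At a diagonal point over an end both coefficients are positive, so we gain at least $1$. Therefore $\sum_cn_c\leq\deg\mu|_C-\delta''$, and $\delta'+\delta''<\deg\mu|_C$.

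This proves (\ref{claim}) and the theorem.
\end{proof}

\begin{rmk}
Equality holds for both surfaces of Example \ref{Ex1}. If a Gauss map has degree one, then of course $g=0$.
\end{rmk}

Before returning to the index we record two consequences for surfaces with planar ends.

\begin{cor}\label{Two}
If $\Theta=2$, then $g=0$. In particular, there is no complete oriented minimal immersion of finite total curvature in $\R^4$ with positive genus and exactly two ends, both embedded and planar.
\end{cor}
\begin{proof}
By Theorem \ref{Genus}, $d_i\geq2$ implies $d_i\geq g+2$. Since $d_1+d_2\leq2g+2$ by (\ref{deg}), one of the degrees is at most $1$. If it is $1$, then $g=0$.

If it is $0$, then $X=(f_1,f_2)$, where $f_1,f_2$ are meromorphic functions with poles bounded by $\mathfrak{m}$. The image is not a line, because an unbranched proper map onto $\C$ has degree one. So $1,f_1,f_2$ are linearly independent and $h^0(\mathfrak{m})\geq3$. As $\deg\mathfrak{m}=2$, this forces $g=0$.
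\end{proof}

\begin{cor}\label{Gap}
Let $X$ be an embedding with $k\geq3$ ends, all embedded and planar. Suppose that the oriented asymptotic planes meet pairwise transversally, all with the same sign. Then either $X$ is holomorphic and $g=\binom{k-1}{2}$, or
\begin{align*}
g\geq\binom{k-1}{2}+\frac{k+1}{2}+\frac{2}{k-2}.
\end{align*}
For $k=3$, either $X$ is a holomorphic cubic or $g\geq5$.
\end{cor}
\begin{proof}
The Euler number of $N$ is $\pm(d_2-d_1)$, since $N$ is isomorphic to the line bundle spanned by $n$. We compute it in the usual way (compare \cite{Lee, SV}).

Take a vector $v$ parallel to none of the asymptotic planes. Then $v^\perp$ is a section of $N$ that does not vanish at the ends. As $X$ is an embedding, the Euler number is, up to sign, the linking number of the link at infinity with its small translate in the direction $v$. Each component of this link is close to a great circle, and does not link its own translate. Each ordered pair of distinct components contributes $\pm1$, always with the same sign. Hence $|d_1-d_2|=k(k-1)$.

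By (\ref{deg}), the smaller degree is $d=g-\binom{k-1}{2}$. If $d=0$, then $X$ is holomorphic. The value $d=1$ would force $g=0$, which is impossible for $k\geq3$. If $d\geq2$, then Theorem \ref{Genus} with $\Theta=k$ gives $(k-2)d\geq\binom{k-1}{2}+k$, which is the stated bound.
\end{proof}

We now combine the two inequalities.

\begin{thm}\label{One}
Let $X$ be a complete oriented minimal immersion of finite total curvature in $\R^4$ with $\Ind X=1$. Then one of the following holds:
\begin{itemize}
\item[(1)] $g=0$, $r=\Theta=2$, and $d_1=d_2=1$;
\item[(2)] $r=1$, $\Theta=3$, and $d_1=d_2=g+1$.
\end{itemize}
\end{thm}
\begin{proof}
Holomorphic curves are stable, so $d_1,d_2\geq1$. Theorem \ref{Index} gives $d_1,d_2\leq g+1$, and then $\Theta+r\leq4$ by (\ref{deg}).

If $\Theta\geq3$, then $\Theta=3$ and $r=1$. In this case (\ref{deg}) gives $d_1+d_2=2g+2$, and we obtain (2).

Suppose that $\Theta\leq2$. If some $d_i\geq2$, then Theorem \ref{Genus} gives $d_i\geq g+2$, a contradiction. So $d_1=d_2=1$ and $g=0$. Now (\ref{deg}) gives $\Theta+r=4$. Since $r\leq\Theta\leq2$, we obtain (1).
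\end{proof}

\section{\textbf{Examples of index one in $\R^4$}}\label{EXA}
It remains to identify the surfaces in Theorem \ref{One}(1) and to check that they have index one. The following upper bound is a complex version of the comparison between area and energy in \cite{EM}.

\begin{lem}\label{Upper}
If $g=0$ and $d_1=d_2=1$, then $\Ind X=1$.
\end{lem}
\begin{proof}
Theorem \ref{Index} gives $\Ind X\geq1$. For the other inequality, extend $Q$ to sections $U$ of $N\otimes\C$ by $Q(U)=Q(\Re U)+Q(\Im U)$. This Hermitian form has complex index $\Ind X$.

Every smooth map $W:\Sigma_0\to\C^4$ satisfies
\begin{align}\label{parts}
\int|W_z|^2\,dx\,dy=\int|W_{\bar z}|^2\,dx\,dy.
\end{align}
Applying this to $U$ turns (\ref{Q}) into Micallef's formula \cite{Mi}
\begin{align*}
Q(U)=4\int\left(|(U_{\bar z})^\perp|^2-|(U_z)^\top|^2\right)dx\,dy.
\end{align*}

Let $\ell\subset\Sigma_0\times\C^4$ be the holomorphic line bundle spanned by $st^T$. It has degree $-2$, so $H^1(\Sigma_0,\ell)$ has dimension one. Differentiating $U\cdot st^T=0$ shows that $(U_{\bar z})^\top\in\ell$. In the same way $(U_z)^\top\in\bar\ell$. Thus $(\bar\partial U)^\top$ defines a class in $H^1(\Sigma_0,\ell)$, which depends complex linearly on $U$.

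Suppose that this class is zero. Choose a section $\xi$ of $\ell$ with $\bar\partial\xi=-(\bar\partial U)^\top$, and put $W=U+\xi$. Then $W_{\bar z}=(U_{\bar z})^\perp$. As $st^T$ is null, we have $\xi_z\cdot st^T=0$, so $\xi_z$ has no component in $\bar\ell$. Hence $|W_z|\geq|(U_z)^\top|$, and (\ref{parts}) gives $Q(U)\geq0$.

So $Q$ is nonnegative on a subspace of complex codimension at most one, and $\Ind X\leq1$.
\end{proof}

The next statement is contained in \cite[Proposition 6.6]{HO}. We include the short computation.

\begin{prop}\label{Normal}
Up to similarities and reparametrization, the non-holomorphic immersions with $g=0$ and $r=\Theta=2$ are the surfaces $\mathcal{C}_\theta$, $0\leq\theta<\pi$.
\end{prop}
\begin{proof}
Place the ends at $0$ and $\infty$. After a translation,
\begin{align*}
X=\Re\left(uz+\frac vz\right)+c\log|z|
\end{align*}
with $u,v\in\C^4\setminus\{0\}$ and $c\in\R^4$. The condition $\phi\cdot\phi\equiv0$ reads
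\begin{align*}
u\cdot u=v\cdot v=u\cdot c=v\cdot c=0,\qquad c\cdot c=2u\cdot v.
\end{align*}
If $c=0$, then $\phi$ lies in a fixed isotropic plane and $X$ is holomorphic. If $c\neq0$, then $\phi$ has a nonzero residue, which cannot happen for a holomorphic curve.

Assume that $c\neq0$. The real and imaginary parts of $u$ span a plane in $c^\perp\simeq\R^3$, and so do those of $v$. These two planes have a unit vector $e_1$ in common. So there is an orthonormal basis $e_1,\dots,e_4$, with $e_4=c/|c|$, in which
\begin{align*}
u=\lambda_1(e_1-ie_2),\qquad v=\lambda_2(e_1+i\cos\theta\,e_2+i\sin\theta\,e_3)
\end{align*}
for some $\lambda_1,\lambda_2\in\C$ and $\theta\in[0,\pi]$. Since $|c|^2=2\lambda_1\lambda_2(1+\cos\theta)$, we have $\theta<\pi$ and $\lambda_1\lambda_2>0$. Replacing $z$ by a constant multiple and rescaling $X$, we may take $\lambda_1=\lambda_2=1$. This is (\ref{Ctheta}).

Conversely, (\ref{Ctheta}) satisfies the conditions above with $c\neq0$. It is an immersion because the last component of $\phi$ has no zeros.
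\end{proof}

We arrive at the main theorem.

\begin{thm}\label{Main}
Let $X$ be a complete oriented minimal immersion of finite total curvature in $\R^4$.
\begin{itemize}
\item[(1)] If $X$ has at least two ends, then $\Ind X=1$ if and only if $X$ is similar to $\mathcal{C}_\theta$ for some $0\leq\theta<\pi$.
\item[(2)] If $X$ has one end and $\Ind X=1$, then this end has multiplicity three and $d_1=d_2=g+1$.
\item[(3)] If $X$ has genus zero, then $\Ind X=1$ if and only if $X$ is not holomorphic and has total curvature $-4\pi$.
\end{itemize}
\end{thm}
\begin{proof}
If $r\geq2$ and $\Ind X=1$, then Theorem \ref{One} and Proposition \ref{Normal} show that $X$ is similar to some $\mathcal{C}_\theta$. Conversely, $\mathcal{C}_\theta$ is not holomorphic and has $d_1+d_2=2$ by (\ref{deg}). So $d_1=d_2=1$, and its index is one by Lemma \ref{Upper}. This proves (1).

Statement (2) is Theorem \ref{One}(2). Since the total curvature is $-2\pi(d_1+d_2)$, the condition in (3) says that $d_1=d_2=1$. So (3) follows from Theorem \ref{One} and Lemma \ref{Upper}.
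\end{proof}

In particular, the surfaces $\mathcal{C}_\theta$ are the only ones of index one all of whose ends have multiplicity one. This extends the theorem of Cheng and Tysk to $\R^4$.

\begin{rmk}
The one-ended examples of genus zero are the non-holomorphic immersions of total curvature $-4\pi$ defined on $\C$, such as Enneper's surface. Our arguments do not exclude positive genus in Theorem \ref{Main}(2). There $\Theta=3$ and $d_1=d_2=g+1$, which is compatible with both (\ref{I1}) and (\ref{I2}). Such a surface cannot lie in $\R^3$, by \cite{LR}. We expect that none exists in $\R^4$ either.
\end{rmk}

\end{document}
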